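# Informative confidence bounds for sequentially rejective procedures without loss of power

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sequentially rejective procedures say which effects are positive, but little about how large they are. Unless every hypothesis is rejected, the standard simultaneous confidence bounds for these procedures are zero for all rejected hypotheses, however strong the evidence. Existing remedies replace the procedure by one that rejects less. We show that this sacrifice is unnecessary for jointly normal test statistics. Every monotone Bonferroni-based procedure has simultaneous lower bounds that reproduce its rejections exactly and increase strictly with the evidence. The correlations may be unknown and need only be bounded away from −1. For graphical procedures and nonnegative correlations we also give an explicit rule. For the Holm, Hochberg, fixed sequence and fallback procedures, it reports half of the amount by which a statistic exceeds its critical value. The factor one half cannot be improved, and for the fixed sequence the rule is pointwise optimal unless all hypotheses are rejected. Joint normality is essential: from the marginal distributions alone, no informative bound for the fixed sequence exists.

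## 1. Introduction

Most familywise error controlling procedures in use pass the significance level of a rejected hypothesis on to the hypotheses that remain. Examples are Holm's (1979) procedure, the fixed sequence and fallback procedures [Wiens (2003)], gatekeeping, and the graphical procedures of Bretz et al. (2009) and Burman, Sonesson and Guilbaud (2009). Goeman and Solari (2010) showed that their validity follows from a single principle: the critical values must be monotone, and the error must be controlled in one critical step.

The weak point of these procedures is estimation. Confidence bounds that are *compatible* with a stepwise test, in the sense of excluding exactly the rejected hypotheses, were developed by Stefansson, Kim and Hsu (1988), Hayter and Hsu (1994) and Hsu and Berger (1999). Strassburger and Bretz (2008) and Guilbaud (2008) extended them to Bonferroni-based sequential procedures. In these constructions, as long as one hypothesis remains unrejected, a rejected hypothesis $\theta_j\le 0$ receives the lower bound 0, even if its estimate is ten standard errors above zero. Sharper bounds are available in special situations, namely for procedures that leave part of the level unused [Guilbaud (2009)] and for certain step-up tests [Finner and Strassburger (2007), Guilbaud (2012)].

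A bound that keeps increasing with the evidence is called *informative*. Brannath and Schmidt (2014) and Schmidt and Brannath (2014, 2015) obtained informative bounds by modifying the Holm, fixed sequence and fallback procedures. Brannath, Kluge and Scharpenberg (2024) did so for general graphs, and Kluge and Brannath (2026) for group sequential designs. All of these methods give up some rejections. Brannath, Kluge and Scharpenberg state that, to their knowledge, informative bounds are not possible for the original graphical procedure. They also describe the resulting difficulty for clinical trials, where draft regulatory guidance asks for intervals that agree with the test and falls back on Bonferroni intervals.

This paper shows that, in the normal model, compatibility and informativeness can be had together, for every Bonferroni-based procedure of the kind considered by Goeman and Solari. The reason is as follows. A false hypothesis with a finite effect is sometimes not rejected, and it then withholds its level from the true hypotheses. The error probability saved in this way can be spent on a confidence statement. Under an arbitrary joint distribution the saving can be zero at no gain in coverage. Under joint normality it is always enough.

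Section 2 gives the general result. Section 3 derives a simple explicit rule for graphical procedures. Section 4 shows that the rule is essentially the best possible and that joint normality cannot be dropped. A counterexample and the proof of a lemma are in the appendices.

## 2. Confidence bounds for sequential rejection

### 2.1. Setting

Let $N=\{1,\dots,n\}$. We observe $X=\theta+Z$, where $Z\sim \mathcal N(0,\Sigma)$ and $\Sigma$ is an unknown correlation matrix, and we test $H_j:\theta_j\le0$ for $j\in N$. Fix $0<\alpha<1/2$. Write $\bar\Phi$ for the standard normal upper tail function, $z_p=\bar\Phi^{-1}(p)$ with $z_0=\infty$, and $a=z_\alpha$. Throughout, $\xi$ is standard normal, $\mathbf 1$ is the vector of ones, and vectors are ordered coordinatewise.

A *Bonferroni-based sequentially rejective procedure* is given by levels $\alpha_j(R)\ge0$, for $R\subset N$ and $j\notin R$, that satisfy

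$$
\alpha_j(R)\le\alpha_j(R')\quad\text{if }R\subseteq R'\not\ni j,
\qquad\qquad
\sum_{j\notin R}\alpha_j(R)\le\alpha. \tag{1}
$$

These are the monotonicity condition and the Bonferroni form of the single-step condition of Goeman and Solari (2010). Put $c_j(R)=z_{\alpha_j(R)}\ge a$. Starting from $R=\varnothing$, the procedure repeatedly adds to $R$ every $j$ with $x_j\ge c_j(R)$. Let $R(x)$ be the final set, and define

$$
C_j(x)=c_j\bigl(R(x)\setminus\{j\}\bigr),\qquad U_j(x)=x_j-C_j(x).
$$

We call $U_j$ the *excess* of $H_j$. Monotonicity of the levels and induction over the steps give

$$
R(x)\text{ is nondecreasing in }x,\qquad j\in R(x)\iff U_j(x)\ge0. \tag{2}
$$

In particular, $C_j$ is nonincreasing and $U_j$ is nondecreasing in $x$.

Lower bounds $L=(L_1,\dots,L_n)$ are called

- *valid* if $\mathrm P\{L_j(X)<\theta_j\text{ for all }j\}\ge1-\alpha$ for every $\theta$;
- *compatible* if $L_j(x)\ge0$ exactly when $j\in R(x)$;
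- *informative* if $L_j$ is nondecreasing in $x$, is finite whenever $C_j$ is, and is strictly increasing in $x_j$ wherever it is finite.

The last definition follows Brannath, Kluge and Scharpenberg (2024). It implies that the bound of a rejected hypothesis is almost surely positive. We say that $j$ *errs* if $L_j\ge\theta_j$. Unless $R(x)=N$, the bounds of Strassburger and Bretz and of Guilbaud are $L_j=\min(U_j,0)$.

We use the Gaussian isoperimetric inequality [Borell (1975), Sudakov and Tsirelson (1978)]. It says that if a set has standard normal measure $\Phi(s)$, then its Euclidean $a$-neighborhood has measure at least $\Phi(s+a)$.

**Lemma 1.** *If $A\subseteq\mathbb R^n$ is an increasing Borel set with $\mathrm P(Z\in A)\le1/2$, then $\mathrm P(Z-a\mathbf 1\in A)\le\alpha$.*

*Proof.* Write $Z=\Gamma Y$, where $Y$ is standard normal and the rows of $\Gamma$ have unit length. If $\Gamma y-a\mathbf 1\in A$ and $|y'-y|\le a$, then $\Gamma y'\in A$. So the $a$-neighborhood of $\{y:\Gamma y-a\mathbf 1\in A\}$ has measure at most $1/2$. ∎

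### 2.2. The general result

Call $i\ne j$ a *gate* for $j$ if $\alpha_j(N\setminus\{i,j\})=0$, so that $H_j$ cannot be tested before $H_i$ is rejected. Let $m(x)=\max(0,-x_1,\dots,-x_n)$. For positive constants $\eta$ and $B$, put

$$
\Lambda_j(x)=\begin{cases}\tfrac12\{x_j-m(x)-3B\},&\text{if }U_i(x)\ge\eta\text{ for every gate }i\text{ of }j,\\ 0,&\text{otherwise,}\end{cases}
$$

and define

$$
L_j=\begin{cases}U_j,&\text{if }U_j<0,\\[2pt] \max\Bigl\{\dfrac{\eta^2U_j}{\eta+U_j},\ \Lambda_j\Bigr\},&\text{if }U_j\ge0.\end{cases} \tag{3}
$$

**Theorem 1.** *Consider any procedure satisfying (1), and let $\rho_0>-1$. There are constants $\eta$ and $B$, depending only on the levels and on $\rho_0$, such that the bounds (3) are compatible, informative, and valid for every correlation matrix with all entries at least $\rho_0$.*

The first term in the maximum moves the bound away from zero. The second makes it grow like $x_j/2$, provided that the gates of $j$, if there are any, were passed with a little room to spare.

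The proof considers the hypotheses that are true or almost true. If the level is divided among several of them, the Bonferroni inequality is strict by a fixed amount, and this pays for everything. Otherwise the entire level passes through them one at a time. In that case we lower all critical values by $a$, compare $Z$ with $-Z$, and apply Lemma 1.

*Proof of Theorem 1.* Compatibility and informativeness follow from (2), since $m$ is nonincreasing. We prove validity in five steps.

*Step 1: Constants.* Choose $\gamma\in(0,1]$ such that every critical value other than $a$ is at least $a+\gamma$. Choose $\varepsilon\in(0,\alpha]$ such that, for all admissible $\Sigma$ and all $W\subseteq N$,

$$
\max_{l\in W}\alpha_l(N\setminus W)<\alpha\quad\Longrightarrow\quad \mathrm P\{Z_l\ge c_l(N\setminus W)\text{ for some }l\in W\}\le\alpha-\varepsilon. \tag{4}
$$

This is possible because there are finitely many sets $W$. For each of them, either the levels sum to less than $\alpha$, or two of them are positive. In the second case the two corresponding events overlap, with a probability that is positive and continuous in the correlation on $[\rho_0,1]$.

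Let $p=\mathrm P(|\xi|<\gamma/2)$ and $I=[a+\gamma/4,\,a+\gamma/2]$. Take $\eta$ so small that

$$
\eta\le\gamma/4,\qquad n\eta^2\le\varepsilon/2,\qquad Kp^n\ge2,\quad\text{where }K=\lfloor1/(4\eta)\rfloor .
$$

Take $B$ at least as large as $a+1$ and all finite critical values, and so large that

$$
2n\bar\Phi(B)\le\min\{\varepsilon,\mathrm P(\xi\in I)\}.
$$

*Step 2: Two kinds of error.* Fix $\theta$, and let $W=\{j:\theta_j\le\eta^2\}$. Call $j\in W$ *flagged* if either $\theta_j\le0$ and $U_j\ge\theta_j$, or $\theta_j>0$ and $U_j\ge\theta_j/\eta$. Let $E$ be the event that some index is flagged.

Every $j\in W$ that errs is flagged. This is clear if $\theta_j\le0$. If $\theta_j>0$, note that the first term in (3) is at most $\eta U_j$, while $\Lambda_j>0$ implies $U_j\ge1\ge\theta_j/\eta$.

An index $j\notin W$ can err only through $\Lambda_j\ge\theta_j$, which implies

$$
Z_j\ge\theta_j+m(X)+3B. \tag{5}
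$$

We record two facts about an arbitrary $V\subseteq W$.

(a) *If some member of $V$ is flagged, then $Z_l\ge c_l(N\setminus V)-\eta^2$ for some $l\in V$.* If a member of $V$ is rejected, take one that is rejected at the earliest step. Otherwise the flagged index $l$ is unrejected, and $Z_l\ge C_l\ge c_l(N\setminus V)$.

(b) *If $i\in V$ has $\alpha_i(N\setminus V)=\alpha$ and $i$ is not rejected, then no other member of $V$ is flagged.* By (1), all other members of $V$ have level zero as long as nothing in $V$ is rejected. So they remain unrejected, with excess $-\infty$.

Suppose first that $\alpha_l(N\setminus W)<\alpha$ for all $l\in W$. By (a), (4) and (5), the probability of an error is at most

$$
\alpha-\varepsilon+n\eta^2+n\bar\Phi(3B)\le\alpha .
$$

From now on we may therefore assume that some member of $W$ has level $\alpha$ at $N\setminus W$.

*Step 3: A chain.* Put $V_0=W$. As long as some $i\in V_{s-1}$ has $\alpha_i(N\setminus V_{s-1})=\alpha$, set $i_s=i$ and $V_s=V_{s-1}\setminus\{i\}$. This produces a chain $i_1,\dots,i_r$ with $r\ge1$, and a remainder $V=V_r$ on which $c_l(N\setminus V)\ge a+\gamma$. Put

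$$
t_s=\max(\theta_{i_s},0),\qquad w_s=(1/\eta-1)\,t_s ,
$$

so that $3t_s\le w_s\le\eta$. Let $A$ be the increasing set of all $z$ for which at least one of the following holds:

1. for some $s$, we have $z_{i_s}\ge w_s$ and $z_{i_q}\ge-t_q$ for all $q<s$;
2. we have $z_{i_q}\ge-t_q$ for all $q\le r$, and $z_l\ge\gamma/2$ for some $l\in V$.

If $i_s$ is flagged, then $Z_{i_s}\ge a+w_s$. By (b), each earlier $i_q$ is then rejected, so $Z_{i_q}\ge a-t_q$. If a member of $V$ is flagged, then the whole chain is rejected by (b), and (a) gives $Z_l\ge a+\gamma/2$ for some $l\in V$. Hence

$$
E\subseteq E^*:=\{Z-a\mathbf 1\in A\}.
$$

*Step 4: $\mathrm P(E^*)\le\alpha$.* By Lemma 1 it suffices to show that $\mathrm P(Z\in A)\le1/2$. By the symmetry of $Z$, this is equivalent to

$$
\mathrm P(Z\in A,\,-Z\in A)\le\mathrm P(Z\notin A,\,-Z\notin A). \tag{6}
$$

Write $D(h)=\{z:|z_{i_s}|\le h_s\text{ for all }s\}$. Suppose $z\notin D(t)$, and let $q$ be the first index with $|z_{i_q}|>t_q$. Replacing $z$ by $-z$ if necessary, assume $z_{i_q}<-t_q$. Then $z\in A$ would require $w_s\le z_{i_s}\le t_s$ for some $s<q$, which forces $z_{i_s}=0$. So the left side of (6) is at most $\mathrm P\{Z\in D(t)\}$. This is zero if some $t_s=0$, so assume that all $t_s$ are positive.

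Neither $z$ nor $-z$ lies in $A$ if $z$ is in the interior of $D(w)$ and $|z_l|<\gamma/2$ for all $l\in V$. Šidák's (1967) inequality states that, for a centered normal vector, a constraint $|Z_l|<h_l$ is nonnegatively correlated with any intersection of other such constraints. So the right side of (6) is at least $p^n\,\mathrm P\{Z\in D(w)\}$.

Let $t_*$ be the smallest $t_s$, let $i_*$ be the corresponding member of the chain, and let $\rho$ be column $i_*$ of $\Sigma$. Consider the translates

$$
D(t)+2kt_*\rho,\qquad k=0,\dots,K-1 .
$$

They are disjoint up to null sets, as their $i_*$th coordinates show. They lie in $D(w)$, because the entries of $\rho$ are bounded by 1. Since $Z-\rho Z_{i_*}$ is independent of $Z_{i_*}$, translation changes only the density of $Z_{i_*}$, and this coordinate stays within $[-1,1]$. So each translate has at least $e^{-1/2}>1/2$ times the probability of $D(t)$. Thus

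$$
p^n\,\mathrm P\{Z\in D(w)\}\ge\tfrac12Kp^n\,\mathrm P\{Z\in D(t)\}\ge \mathrm P\{Z\in D(t)\},
$$

which proves (6).

*Step 5: Errors outside $W$.* Write $i=i_1$. If $j\notin W$ errs and $i$ is a gate for $j$, then $U_i\ge\eta$, so $i$ is flagged. It remains to treat the set $J$ of indices outside $W$ for which $i$ is not a gate. If $J$ is empty we are done.

For $j\in J$, let $S_j=\{Z_i\in I,\ X_j<0\}$. Since $w_1\le\gamma/4$, we have $S_j\subseteq E^*$. On $S_j$, the index $j$ is not rejected. As $\alpha_j(N\setminus\{i,j\})>0$, it follows from (1) that $C_i\ge a+\gamma$. Both $Z_i$ and $X_i$ are below $a+\gamma$, so $i$ is neither rejected nor flagged. By (b), $S_j$ is disjoint from $E$.

Let $S$ be the most probable of the events $S_j$, and put $G=E^*\setminus S$. Then

$$
E\subseteq G,\qquad \mathrm P(G)\le\alpha-\mathrm P(S).
$$

Outside $G$ we have $Z_i\le a+\gamma/2$. Also $Z_i\ge-m(X)-\eta^2$ always holds. So $|Z_i|\le m(X)+B$ outside $G$.

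Let $Y_j=Z_j-\Sigma_{ij}Z_i$, which is independent of $Z_i$ and has variance at most one. By (5), if $j\in J$ errs outside $G$, then $Y_j\ge\theta_j+2B$. Log-concavity gives $\bar\Phi(x+y)\le2\bar\Phi(x)\bar\Phi(y)$ for $x,y\ge0$. Therefore

$$
\mathrm P(Y_j\ge\theta_j+2B)\le2\bar\Phi(B)\,\mathrm P(Y_j<-\theta_j-B)\le\frac1n\,\mathrm P(Z_i\in I,\ Y_j<-\theta_j-B)\le\frac{\mathrm P(S_j)}n .
$$

Summing over $J$ bounds the probability of an error outside $G$ by $\mathrm P(S)$. The total error probability is at most $\alpha$. ∎

## 3. Graph-based procedures

Theorem 1 settles the question of existence, but its constants are too conservative for use. For graphical procedures, a different argument gives bounds of useful size.

### 3.1. Paths

A *path* is a sequence of distinct elements of $N$. We write $k\prec j$ if $k$ comes before $j$ on the path. Call the levels *path-based* if there is a random path $\pi$, unrelated to the data, such that

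$$
\alpha_j(R)=\alpha\,\mathrm P_\pi(j\in\pi,\text{ and }k\in R\text{ for all }k\prec j),\qquad j\notin R. \tag{7}
$$

Such levels satisfy (1). The representation is in the spirit of the recycling framework of Burman, Sonesson and Guilbaud (2009).

Every graph of Bretz et al. (2009) has path-based levels. Run a Markov chain, possibly killed, with initial probabilities $\alpha_j(\varnothing)/\alpha$ and with the edge weights $g_{jk}$ as transition probabilities. Let $\pi$ list the states in order of first visit. When $k$ is rejected, the graph is updated by

$$
\alpha_j\leftarrow\alpha_j+\alpha_kg_{kj},\qquad g_{jl}\leftarrow\frac{g_{jl}+g_{jk}g_{kl}}{1-g_{jk}g_{kj}},
$$

with $0/0=0$. This describes the same chain with its visits to $k$ and its repeated states deleted. So $\alpha_j(R)/\alpha$ is the probability that the chain first leaves $R$ at $j$, which is (7).

In this section we use only property (2) of $R(x)$. The results therefore also apply to Hochberg's (1988) step-up procedure, which satisfies (2) with Holm's levels.

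For each $k$, let $\Delta_k$ be the smallest nonnegative number with the following property. For every $x$, and every path of positive probability on which $k\prec j$ and all predecessors of $j$ lie in $R(x)$,

$$
C_j(x)\le C_k(x)+\Delta_k. \tag{8}
$$

The critical values in (8) are finite by (7). Hence $\Delta_k$ is finite, and it depends only on the procedure. It is zero if the hypotheses that receive level from $H_k$ are never tested at a smaller level than $H_k$.

### 3.2. Half of the excess

**Theorem 2.** *Suppose that the levels are path-based, that $R(x)$ satisfies (2), and that $\Sigma$ has nonnegative entries. Then the bounds*

$$
L_j=\begin{cases}U_j,&\text{if }U_j<0,\\[2pt] \tfrac12\max(U_j-\Delta_j,\,0),&\text{if }U_j\ge0,\end{cases} \tag{9}
$$

*are valid and compatible. They are informative if all $\Delta_j=0$. For the fixed sequence procedure, they are valid for every $\Sigma$.*

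The idea is to attach one statistic to each path. The factor one half makes this statistic antisymmetric, so that its median is at most zero. An error forces the statistic to be large on sufficiently many paths. The critical value that it must exceed is random, however, and so Lemma 1 is not enough. We use the following refinement, which is proved in Appendix B.

**Lemma 2.** *Let $\Sigma$ be a positive definite correlation matrix with positive entries. Let $M:\mathbb R^n\to\mathbb R$ be nondecreasing, with*

$$
M(z+t\mathbf 1)=M(z)+t,\qquad M(z)+M(-z)\le0
$$

*for all $z$ and $t$. Then there is a random pair $(b,v)\in\mathbb R^n\times[0,1]^n$, independent of $\xi$, such that $M(b)\le0$ almost surely and $b+v\xi\sim\mathcal N(0,\Sigma)$.*

*Proof of Theorem 2.* Only validity needs proof. Fix $\theta$. The error event is determined by finitely many comparisons of single coordinates $Z_j$ with constants, so its probability is continuous in $\Sigma$. For the main assertion we may thus assume that $\Sigma$ is as in Lemma 2.

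Put $w_j=\theta_j+\Delta_j$ if $\theta_j>0$, and $w_j=0$ otherwise. For each nonempty path $\pi$, define

$$
M_\pi(z)=\max_{j\in\pi}\ \min\Bigl\{z_j-w_j,\ \min_{k\prec j}(z_k+w_k)\Bigr\}.
$$

This function is nondecreasing and commutes with shifts by $t\mathbf 1$. Let $j$ and $j'$ attain the maximum at $z$ and at $-z$, respectively. By symmetry, assume that $j=j'$ or $j\prec j'$. In both cases $M_\pi(z)\le z_j-w_j$ and $M_\pi(-z)\le-z_j+w_j$. So $M_\pi$ satisfies the conditions of Lemma 2.

Let $c(z)$ be the smallest value of $C_j(\theta+z)$ over the indices $j$ that err at $\theta+z$, with $c(z)=\infty$ if there are none. Since $L_j$ is nondecreasing and $C_j$ is nonincreasing, $c$ is nonincreasing. It takes finitely many values, all of them at least $a>0$.

Suppose that an error occurs, and let $j$ attain the minimum $c=c(Z)$. By (9), $Z_j-w_j\ge c$. Consider a path of positive probability that contains $j$ and on which every predecessor $k$ of $j$ is rejected.

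- If $\theta_k>0$, then $Z_k+w_k=X_k+\Delta_k\ge C_k+\Delta_k\ge c$, by (8).
- If $\theta_k\le0$, then $k$ itself errs, so $Z_k\ge X_k\ge C_k\ge c$.

Thus $M_\pi(Z)\ge c$ on all these paths. By (7), they have total probability $\bar\Phi(c)/\alpha$. It follows that

$$
\mathrm P(\text{error})\le\alpha\sum_\pi \mathrm P_\pi(\pi)\;\mathrm E\left[\frac{1\{M_\pi(Z)\ge c(Z)\}}{\bar\Phi(c(Z))}\right], \tag{10}
$$

where the sum is over nonempty paths, and the ratio is zero if $c(Z)=\infty$.

We show that each expectation in (10) is at most one. Represent $Z$ as $b+v\xi$ by applying Lemma 2 to $M_\pi$, and condition on $(b,v)$. Since $0\le v\le\mathbf 1$ and $M_\pi(b)\le0$, we have $M_\pi(Z)\le\max(\xi,0)$. So $M_\pi(Z)\ge c(Z)$ implies

$$
\xi\ge c(b+v\xi).
$$

Because $v\ge0$, the right side is nonincreasing in $\xi$. The solutions of this inequality therefore form a half-line, or the empty set. If $\xi_0$ is the left endpoint, then $c(b+v\xi)\le\xi_0$ on the half-line. The conditional expectation is thus at most $\bar\Phi(\xi_0)/\bar\Phi(\xi_0)=1$. This last step is the familiar argument for positively dependent $p$-values; see Blanchard and Roquain (2008).

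For the fixed sequence there is only one path, and $c(Z)=a$ whenever it is finite. For any $\Sigma$, the variable $M_\pi(Z)$ has no atoms, so antisymmetry gives $\mathrm P\{M_\pi(Z)\ge0\}\le1/2$. Lemma 1 then gives $\mathrm P\{M_\pi(Z)\ge a\}\le\alpha$. ∎

### 3.3. Examples

**Holm and Hochberg.** Here $\pi$ is a uniformly random permutation. If $r$ hypotheses are rejected, they all have $C_j=z_{\alpha/(n-r+1)}$, and the other hypotheses have a smaller critical value. So $\Delta=0$, and every rejected hypothesis receives the bound

$$
L_j=\tfrac12\bigl(X_j-z_{\alpha/(n-r+1)}\bigr).
$$

**Fixed sequence and fallback.** Suppose that all edge weights are 0 or 1, and let $k$ and $j$ be as in (8). Any path that reaches $k$ through rejected hypotheses has either reached $j$ already, or continues to $j$ through rejected hypotheses. By (7), $C_j\le C_k$, so again $\Delta=0$. For the fixed sequence, every rejected hypothesis receives the bound

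$$
L_j=\tfrac12(X_j-z_\alpha).
$$

As an illustration, take $\alpha=0.025$ and $X=(4,3,1)$. Both Holm's procedure and the fixed sequence reject $H_1$ and $H_2$ only.

| Bounds | $L_1$ | $L_2$ | $L_3$ |
|---|---|---|---|
| Standard compatible bounds, either procedure | 0 | 0 | −0.96 |
| Bounds (9), Holm | 0.88 | 0.38 | −0.96 |
| Bounds (9), fixed sequence | 1.02 | 0.52 | −0.96 |

**Gatekeeping.** Suppose that one primary hypothesis is followed by Holm's procedure on two secondary hypotheses. The secondary hypotheses have $\Delta_j=0$. The primary one has $\Delta=z_{\alpha/2}-z_\alpha$, which is 0.28 at $\alpha=0.025$. Its bound therefore stays at zero on an interval of length 0.28, instead of on a half-line.

### 3.4. Two variants

When all hypotheses are rejected, the standard bounds switch to a Bonferroni form $\max(X_j-b_j,0)$, where $\sum_j\bar\Phi(b_j)\le\alpha$. This can exceed (9). To obtain a uniform improvement of the standard bounds, keep the Bonferroni form when all hypotheses are rejected. Otherwise, give each rejected hypothesis the smaller of the Bonferroni form and (9). If some $\theta_k\le0$, then rejecting everything is already an error for (9), so no new errors arise. If all $\theta_k>0$, then every error implies $Z_j\ge b_j$ for some $j$. The combined bounds are therefore valid.

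When $\Delta=0$, Theorem 2 also holds for multivariate $t$ statistics, for the sequential procedure as well as for Hochberg's. Let $X=\theta+\sigma Z$, and let $S$ be independent of $Z$ with $\nu S^2/\sigma^2\sim\chi^2_\nu$. Apply the procedure to $X/S$ with $t_\nu$ critical values, and use $U_j=X_j-SC_j$ in (9). To see that this is valid, take $\sigma=1$. In the proof above we now have $M_\pi(Z)\ge Sc$, and hence $T=\xi/S\ge c$. Condition on $(b,v)$ and on $\xi^2+\nu S^2$, which are independent of $T$. On $T>0$, increasing $T$ raises $\xi$ and lowers $S$, so $c$ is nonincreasing in $T$. The proof concludes as before, with the $t_\nu$ tail in place of $\bar\Phi$.

## 4. Limits of improvement

The bounds above grow at half the rate of an ordinary confidence bound. This loss is unavoidable whenever the procedure can pass the full level on to a single hypothesis.

Fix $i\ne j$ and $c^*\ge a$. Assume that $H_i$ is rejected whenever $x_i\ge a$, $x_j\ge c^*$, and all other coordinates exceed some constant. For the fixed sequence, this holds with any $j<i$ and $c^*=a$. For Holm's procedure, it holds with $c^*=z_{\alpha/2}$.

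**Theorem 3.** *Under this assumption, let $L$ be compatible and nondecreasing. Let $x$ satisfy $x_i<a$ and $x_j\ge c^*$.*

1. *If $L$ is valid for every positive definite $\Sigma$ with nonnegative entries, then $L_j(x)\le\frac12(x_j+c^*)-a$.*
2. *If $L$ is valid for independent statistics, then $L_j(x)\le\frac12(x_j+c^*)+o(1)$ as $x_j\to\infty$ with the other coordinates fixed.*
3. *If $L$ is valid for every distribution of $Z$ with standard normal margins, then $L_j(x)\le c^*-a$.*

Part 1 shows that, for the fixed sequence, (9) gives every rejected hypothesis the largest possible bound whenever some hypothesis is not rejected. For Holm's procedure with one unrejected hypothesis, (9) is within $z_{\alpha/2}-z_\alpha$ of the largest possible bound. Part 2 shows that even knowing the statistics to be independent does not improve the slope. Part 3 explains why constructions from marginal $p$-values must either stall or lose power. For the fixed sequence it forces $L_j=0$.

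*Proof of Theorem 3.* Suppose that $L_j(x)\ge\vartheta$. Take $\theta_i=0$ and $\theta_j=\vartheta$, and let the other parameters tend to $\infty$. In the limit, $i$ errs on $\{Z_i\ge a,\ Z_j\ge c^*-\vartheta\}$. By monotonicity, $j$ errs on the disjoint event $\{x_i\le Z_i<a,\ Z_j\ge x_j-\vartheta\}$. Since $\mathrm P(Z_i\ge a)=\alpha$, validity requires

$$
\mathrm P(x_i\le Z_i<a,\ Z_j\ge x_j-\vartheta)\le\mathrm P(Z_i\ge a,\ Z_j<c^*-\vartheta). \tag{11}
$$

For part 1, suppose that $\vartheta>\frac12(x_j+c^*)-a$. Put $d=a-c^*+\vartheta$ and $e=x_j-\vartheta-a$, so that $d>\max(e,0)$. Choose $e'\ge0$ and $h>0$ with

$$
e\le e'-h,\qquad e'+h<d,\qquad x_i\le a-h .
$$

Let $Z_i$ and $Z_j$ have correlation $\rho\in[0,1)$, let the other coordinates be independent, and put $D=Z_j-Z_i$. The right side of (11) is at most $\mathrm P(D<-d)$. The left side is at least

$$
\mathrm P(a-h\le Z_i<a,\ e'\le D\le e'+h).
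$$

Given $D$, the variable $Z_i$ is normal with mean $-D/2$ and variance $(1+\rho)/2$. So this probability is at least a positive constant, free of $\rho$, times $\mathrm P(e'\le D\le e'+h)$. As $\rho\to1$, the variance of $D$ tends to zero, and the ratio of this last probability to $\mathrm P(D<-d)$ tends to infinity. This contradicts (11).

For part 2, fix $\delta>0$. Put $y=(x_j-c^*)/2$ and $\vartheta=(x_j+c^*)/2+\delta$. Under independence, (11) reads

$$
\mathrm P(x_i\le\xi<a)\,\bar\Phi(y-\delta)\le\alpha\,\bar\Phi(y+\delta),
$$

which is false for large $y$.

For part 3, suppose that $\vartheta>c^*-a$. Choose two intervals of equal positive normal measure, one inside $(\max\{x_i,c^*-\vartheta\},\,a)$ and one inside $(\max\{x_j-\vartheta,a\},\,\infty)$. Let $Z_j=f(Z_i)$, where $f$ exchanges these intervals in a measure-preserving way and is the identity elsewhere. Then the right side of (11) is zero and the left side is positive. ∎

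## 5. Discussion

The conflict between sequential testing and informative confidence bounds is real if only the marginal distributions of the test statistics are used. In the multivariate normal model it disappears. The two conditions of the sequential rejection principle, in their Bonferroni form, already guarantee informative bounds that leave every rejection intact. For the most common procedures the bound is half of the excess, and no correlations have to be estimated.

The results do not make the methods of Brannath, Kluge and Scharpenberg obsolete. By Theorem 3, a user who wants bounds that grow at the full rate must give up some power, and those methods arrange this trade. Our results describe what can be had when no power is given up.

Some questions remain open. When a procedure divides the level of a hypothesis into smaller parts, Theorem 2 loses the offset $\Delta_j$, and Theorem 1 restores informativeness only with very small constants. We do not know whether (9) remains valid with $\Delta_j=0$ for all graphs under nonnegative correlation. We have also not treated two-sided hypotheses, group sequential designs, or procedures that use logical relations or known correlations to go beyond the Bonferroni condition in (1).

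## Appendix A. Negative correlation: a counterexample

The sign condition in Theorem 2 cannot be removed for Holm's procedure. Let $n=2$, let the correlation be $\rho\in(-1,0)$, and take $\theta=(\vartheta,0)$. Write $c=z_{\alpha/2}$.

The probability of rejecting $H_2$ falls short of $\alpha$ by

$$
\mathrm P(a\le Z_2<c,\ Z_1<c-\vartheta)\le\bar\Phi\left(\frac{\vartheta-2c}{\sqrt{1-\rho^2}}\right).
$$

On the other hand, the bound (9) for $\theta_1$ errs on $\{Z_2<a,\ Z_1\ge\vartheta+c\}$, where $H_2$ is not rejected. Since $\rho<0$, the probability of this event is asymptotic to $\bar\Phi(\vartheta+c)$ as $\vartheta\to\infty$. It eventually exceeds the shortfall, and then coverage fails.

The additional errors occur when $X_2$ is very negative. This is why the term $m(x)$ appears in Theorem 1.

## Appendix B. Proof of Lemma 2

We use the stochastic localization of Eldan (2013). Lee and Vempala (2016) discuss localization to one-dimensional pieces, and Klartag (2018) steers the process by a projection so as to preserve a constraint. We follow that device. The additional point needed here is that the projection below keeps the entries of the covariance matrix nonnegative.

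The function $M$ is 1-Lipschitz in the maximum norm. So $O=\{M>0\}$ is open and increasing, and it is neither empty nor the whole space. For $b\in\mathbb R^n$ and positive definite $K$, let $Q(b,K)$ be the $\mathcal N(b,K)$ measure of $O$. Antisymmetry gives $Q(0,\Sigma)\le1/2$.

The function $Q$ is smooth, and its derivative in $K$ in a symmetric direction $H$ is $\frac12\operatorname{tr}(H\nabla_b^2Q)$. Let $g=\nabla_bQ$. Its $j$th coordinate is the convolution of a normal density with the nonnegative measure $\partial_j1_O$, and these measures are not all zero. Hence $g\ge0$ and $g\ne0$. Define

$$
u=\frac{Kg}{\sqrt{g^\top Kg}},\qquad \Pi=I_n-K^{-1/2}uu^\top K^{-1/2},\qquad H=K^{1/2}\Pi K^{1/2}=K-uu^\top .
$$

Since $u^\top K^{-1}u=1$, the matrix $\Pi$ is an orthogonal projection. Moreover $0\preceq H\preceq K$ and $Hg=0$.

With $W_t$ a standard Brownian motion in $\mathbb R^n$, solve

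$$
db_t=K_t^{1/2}\Pi_t\,dW_t,\qquad dK_t=-H_t\,dt,\qquad (b_0,K_0)=(0,\Sigma).
$$

The coefficients are smooth as long as $K_t$ is positive definite. The second equation gives

$$
K_t=e^{-t}\Sigma+\int_0^te^{s-t}u_su_s^\top\,ds. \tag{12}
$$

Thus $e^{-t}\Sigma\preceq K_t\preceq\Sigma$, and the quadratic variation of $b_t$, which equals $\Sigma-K_t$, is bounded. The solution therefore exists for all time. The matrix $K_t$ decreases to a limit $K_\infty$, and the martingale $b_t$ converges almost surely to a limit $b$. We verify four properties.

*Nonnegative entries.* As long as the entries of $K_s$ are nonnegative, so are those of $u_s$, because $g_s\ge0$. By (12), the entries of $K_t$ are then at least those of $e^{-t}\Sigma$, which are positive. So no entry can reach zero in finite time, and $K_\infty$ has nonnegative entries.

*Rank at most one.* The matrix $H_t$ is positive semidefinite and differs from $K_t$ by a matrix of rank one. By interlacing, $\operatorname{tr}H_t$ is at least the second largest eigenvalue of $K_t$. Since $\int_0^\infty\operatorname{tr}H_t\,dt\le\operatorname{tr}\Sigma$, this eigenvalue tends to zero. Hence $K_\infty=vv^\top$, where $v_j=(K_\infty)_{jj}^{1/2}\in[0,1]$.

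*The mixture is correct.* For each $y\in\mathbb R^n$, Itô's formula shows that $\exp(iy^\top b_t-\frac12y^\top K_ty)$ is a bounded martingale. Letting $t\to\infty$ gives

$$
\mathrm E\exp\bigl\{iy^\top b-\tfrac12(y^\top v)^2\bigr\}=\exp\bigl(-\tfrac12y^\top\Sigma y\bigr).
$$

So $b+v\xi\sim\mathcal N(0,\Sigma)$ when $\xi$ is independent of $(b,v)$.

*The constraint is preserved.* By Itô's formula, $dQ(b_t,K_t)=g_t^\top db_t$. Its quadratic variation is $g_t^\top H_tg_t\,dt=0$. So $Q(b_t,K_t)=Q(0,\Sigma)\le1/2$ for all $t$. Since $O$ is open, weak convergence of $\mathcal N(b_t,K_t)$ gives

$$
\mathrm P(b+v\xi\in O\mid b,v)\le1/2 .
$$

If $M(b)=\mu>0$, then $M(b+v\xi)\ge\mu+\min(\xi,0)$ is positive whenever $\xi>-\mu$. This has probability greater than $1/2$. Hence $M(b)\le0$ almost surely. ∎
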